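\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tdelta}{\tilde{\Delta}}
\newcommand{\bA}{\overline{A}}
\newcommand{\bE}{\overline{E}}
\newcommand{\malv}{\mathbf{FQSym}}
\newcommand{\FF}{\mathbf{F}}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{defi}[lemma]{\indent Definition}
\newtheorem{prop}[lemma]{\indent Proposition}
\newtheorem{theo}[lemma]{\indent Theorem}
\newtheorem{cor}[lemma]{\indent Corollary}

\title{Hopf modules and the rigidity of bidendriform bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

ABSTRACT: Foissy's rigidity theorem states that a connected bidendriform bialgebra is the free dendriform algebra on its totally primitive elements, and becomes a Connes-Kreimer Hopf algebra of planar decorated trees when a unit is added. We give a short proof, over any field and with no grading or finiteness hypothesis. The axioms contain two Hopf module structures. The fundamental theorem of Hopf modules, applied to each of them, factorizes the bialgebra in the same way as a planar forest splits off its last tree. The applications to free quasi-symmetric functions follow.

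\medskip

RESUME : nous donnons une preuve courte du th\'eor\`eme de rigidit\'e de Foissy pour les big\`ebres bidendriformes connexes, sur un corps quelconque et sans hypoth\`ese de graduation ni de finitude. Elle consiste \`a appliquer deux fois le th\'eor\`eme fondamental des modules de Hopf. Nous retrouvons ensuite les applications aux fonctions quasi-sym\'etriques libres.

\tableofcontents

\section*{Introduction}

Bidendriform bialgebras were introduced by Foissy \cite{Foissy} in order to compare the Malvenuto-Reutenauer Hopf algebra $\malv$ \cite{Duchamp,Malvenuto} with the Hopf algebras $\h^\D$ of planar decorated rooted trees \cite{FoissyTrees,Holtkamp}. His main theorem says that a connected bidendriform bialgebra $A$ is freely generated, as a dendriform algebra, by its space $V$ of totally primitive elements, and that $\bA=K\oplus A$ is isomorphic to $\h^\D$, where $\D$ indexes a basis of $V$. In particular, $\malv$ is one of the $\h^\D$.

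In \cite{Foissy}, generation comes from a study of two families of iterated coproducts. Freeness needs several more steps. A bidendriform structure is built on the free dendriform algebra, using a tensor product of dendriform algebras and a theory of modules. Its totally primitive elements are then determined by means of two projectors and a passage to the graded dual. The theorem later became an instance of the general rigidity theorems of \cite{Burgunder,Livernet,LodayTriples}; to apply these, one must still show that the canonical map from the free algebra to the cofree coalgebra is bijective. Another approach, for graded objects, goes through brace algebras and the Chapoton-Ronco theorem \cite{Chapoton,FoissyPrim,Ronco}; see the account in \cite{Mlodecki}. The Hopf algebra isomorphism alone can also be reached, in the graded case, through duplicial algebras \cite{FoissyOrdered} or, in characteristic $\neq 2$, through the classification of free and cofree Hopf algebras \cite{FoissyFree}.

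Our proof uses only the bialgebra $\bA$. We observe that $A$ is a Hopf module for the associative product and the coproduct $\Delta_\prec$, and that its space of coinvariants is again a Hopf module, this time for $\succ$ and $\Delta_\succ$ (section \ref{s2}). Hence the map
$$\bA\otimes \bA\otimes V\longrightarrow A,\qquad x\otimes y\otimes v\longmapsto x(y\succ v),$$
is bijective. Now a nonempty planar forest is also a triple: the forest preceding its last tree, the forest lying above the root of that tree, and the decoration of that root. Matching the two decompositions gives freeness and the isomorphism with $\h^\D$ together (section \ref{s3}). No duality or dimension count is involved, and nothing has to be known about the free dendriform algebra except its universal property. Section \ref{s4} treats $\malv$, and also recovers the bidendriform structure of free dendriform algebras as a consequence of the theorem.

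Several ingredients are borrowed. The theorem on Hopf modules is due to Larson and Sweedler \cite{Larson}; we include its proof, which takes three computations. Descending from $A$ to $V$ through the kernel of $\Delta_\prec$ is Foissy's idea, and our second projection is his projector $T_2$, a form of Ronco's eulerian idempotent \cite{Ronco}. Such projections are written with the antipode in \cite{FoissyPatras}, for shuffle bialgebras. Mapping forests to a bialgebra by means of cocycles goes back to \cite{Connes,FoissyTrees}. Hopf modules appear in the combinatorics of trees in \cite{Forcey}, and a monadic generalization of them underlies \cite{Livernet}. What we believe to be new is the use of the two Hopf modules above, and the deduction of freeness from the resulting factorization.

\medskip

{\bf Notation.} The base field $K$ is arbitrary. We use Sweedler's notation without summation signs. Results of \cite{Foissy} are numbered as in its arXiv version.

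\section{Recalls}

\subsection{Bidendriform bialgebras}

Given two products $\prec,\succ$ and two coproducts $\Delta_\prec,\Delta_\succ$ on a vector space, we write $ab=a\prec b+a\succ b$ and $\tdelta=\Delta_\prec+\Delta_\succ$. We also write $\tdelta(a)=a'\otimes a''$ and $\Delta_\alpha(a)=a'_\alpha\otimes a''_\alpha$ for $\alpha\in\{\prec,\succ\}$.

\begin{defi}
\textnormal{(See \cite{Foissy,LodayDi}). A vector space $A$ with two products is a {\it dendriform algebra} if:
\begin{align}
\label{a1}(a\prec b)\prec c&=a\prec(bc),\\
\label{a2}(a\succ b)\prec c&=a\succ(b\prec c),\\
\label{a3}(ab)\succ c&=a\succ(b\succ c).
\end{align}
It is a {\it bidendriform bialgebra} if it also has two coproducts such that:
\begin{align}
\label{c1}(\Delta_\prec\otimes Id)\circ\Delta_\prec&=(Id\otimes\tdelta)\circ\Delta_\prec,\\
\label{c2}(\Delta_\succ\otimes Id)\circ\Delta_\prec&=(Id\otimes\Delta_\prec)\circ\Delta_\succ,\\
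\label{c3}(\tdelta\otimes Id)\circ\Delta_\succ&=(Id\otimes\Delta_\succ)\circ\Delta_\succ,\\
\label{m1}\Delta_\succ(a\succ b)&=a'b'_\succ\otimes a''\succ b''_\succ+b'_\succ\otimes a\succ b''_\succ+ab'_\succ\otimes b''_\succ+a'\otimes a''\succ b+a\otimes b,\\
\label{m2}\Delta_\succ(a\prec b)&=a'b'_\succ\otimes a''\prec b''_\succ+b'_\succ\otimes a\prec b''_\succ+a'\otimes a''\prec b,\\
\label{m3}\Delta_\prec(a\succ b)&=a'b'_\prec\otimes a''\succ b''_\prec+b'_\prec\otimes a\succ b''_\prec+ab'_\prec\otimes b''_\prec,\\
\label{m4}\Delta_\prec(a\prec b)&=a'b'_\prec\otimes a''\prec b''_\prec+b'_\prec\otimes a\prec b''_\prec+a'b\otimes a''+b\otimes a.
\end{align}
We put $Prim_\prec(A)=Ker(\Delta_\prec)$ and $Prim_{tot}(A)=Ker(\Delta_\prec)\cap Ker(\Delta_\succ)$. The elements of the latter space are called {\it totally primitive}.}
\end{defi}

For a dendriform algebra $A$, the space $\bA=K\oplus A$ is a unitary associative algebra. We put $1\succ a=a$ for $a\in A$; by (\ref{a3}), $\succ$ is then a left action of $\bA$ on $A$. If $A$ is a bidendriform bialgebra, adding up the axioms shows that $\bA$ is a bialgebra, with $\Delta(a)=a\otimes 1+1\otimes a+\tdelta(a)$ for $a\in A$. We write $\Delta(x)=x_{(1)}\otimes x_{(2)}$.

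\begin{defi}
\textnormal{An {\it $n$-fold coproduct} is a composite $A\to A^{\otimes 2}\to\cdots\to A^{\otimes(n+1)}$ in which each arrow applies $\Delta_\prec$ or $\Delta_\succ$ to one tensor factor. Let $A^{\leq n}$ be the common kernel of the $n$-fold coproducts; in particular $A^{\leq 0}=(0)$. We say that $A$ is {\it connected} if it is the union of the increasing sequence $(A^{\leq n})_{n\geq 0}$.}
\end{defi}

If $Q$ is an $(n-1)$-fold coproduct, then $(Q\otimes Id)\circ\Delta_\alpha$ and $(Id\otimes Q)\circ\Delta_\alpha$ are $n$-fold coproducts. Therefore:
\begin{equation}
\label{filt}\Delta_\alpha(A^{\leq n})\subseteq A^{\leq n-1}\otimes A^{\leq n-1}\qquad(n\geq 1).
\end{equation}
If $A$ is connected, then $\tdelta$ is locally nilpotent. So $\bA$ and the coopposite bialgebra $\bA^{cop}$ have antipodes $S$ and $S'$, given on $A$ by the usual finite sums:
\begin{equation}
\label{anti}S(a)=-a+a'a''-a'a''a'''+\cdots,\qquad S'(a)=-a+a''a'-a'''a''a'+\cdots
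\end{equation}

\subsection{Planar forests}

Let $\D$ be a set. The algebra $\h^\D$ has for basis the planar rooted forests with vertices decorated by $\D$. Its product is concatenation and its unit is the empty forest. We denote by $\h^\D_n$ the span of the forests with $n$ vertices, and by $B_d^+(G)$ the tree obtained by attaching the trees of $G$ to a new root decorated by $d$. Every nonempty forest equals $F\,B_d^+(G)$ for exactly one triple $(F,G,d)$. The coproduct by admissible cuts is the algebra morphism determined by:
\begin{equation}
\label{cocycle}\Delta(B_d^+(x))=B_d^+(x)\otimes 1+x_{(1)}\otimes B_d^+(x_{(2)}).
\end{equation}
It makes $\h^\D$ a Hopf algebra \cite{FoissyTrees,Holtkamp}.

\subsection{Hopf modules}

Let $H$ be a Hopf algebra, with antipode $S$. A {\it left Hopf module} is a left $H$-module $M$ with a left coaction $\delta(m)=m_{(-1)}\otimes m_{(0)}$ such that $\delta(h\cdot m)=h_{(1)}m_{(-1)}\otimes h_{(2)}\cdot m_{(0)}$. Its space of {\it coinvariants} is $N=\{m\in M\:/\:\delta(m)=1\otimes m\}$.

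\begin{lemma}
\label{LS}
\textnormal{(Larson-Sweedler \cite{Larson}).} The map $\pi(m)=S(m_{(-1)})\cdot m_{(0)}$ takes its values in $N$, and the action $H\otimes N\longrightarrow M$ is bijective.
\end{lemma}

{\bf Proof.} As $S$ reverses the coproduct,
$$\delta(\pi(m))=S(m_{(-2)})m_{(-1)}\otimes S(m_{(-3)})\cdot m_{(0)}=1\otimes\pi(m).$$
We claim that $m\mapsto m_{(-1)}\otimes\pi(m_{(0)})$ is inverse to the action. On one side, $m_{(-1)}\cdot\pi(m_{(0)})=m_{(-2)}S(m_{(-1)})\cdot m_{(0)}=m$. On the other side, for $n\in N$, the element $h\cdot n$ is sent to $h_{(1)}\otimes S(h_{(2)})h_{(3)}\cdot n=h\otimes n$. $\Box$

\section{The two Hopf modules of a bidendriform bialgebra}
\label{s2}

\begin{prop}
\label{key}
Let $A$ be a connected bidendriform bialgebra, $P=Prim_\prec(A)$ and $V=Prim_{tot}(A)$.
\begin{enumerate}
\item The map $\bA\otimes P\longrightarrow A$, $x\otimes b\mapsto xb$, is bijective. For all $a\in A$:
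$$\pi_1(a)=a+S'(a''_\prec)\,a'_\prec\in P.$$
\item The map $\bA\otimes V\longrightarrow P$, $y\otimes v\mapsto y\succ v$, is bijective. For all $b\in P$:
$$\pi_2(b)=b+S(b'_\succ)\succ b''_\succ\in V.$$
\end{enumerate}
Consequently, $\theta:\bA\otimes\bA\otimes V\longrightarrow A$, $x\otimes y\otimes v\mapsto x(y\succ v)$, is bijective.
\end{prop}

{\bf Proof.} 1. Put $\rho(a)=a\otimes 1+\Delta_\prec(a)\in A\otimes\bA$. Axiom (\ref{c1}) says that $\rho$ is a right coaction of $\bA$. The sum of (\ref{m3}) and (\ref{m4}) says that
$$\rho(xa)=\Delta(x)\rho(a)\qquad(x\in\bA,\ a\in A).$$
After exchanging the two tensor factors, $A$ is thus a left Hopf module over $\bA^{cop}$, acting by left multiplication. Its coinvariants form $P$, and lemma \ref{LS} applies.

2. Put $\lambda(a)=1\otimes a+\Delta_\succ(a)=a_{(-1)}\otimes a_{(0)}\in\bA\otimes A$. Axiom (\ref{c3}) says that $\lambda$ is a left coaction of $\bA$, and (\ref{m1}) says that
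$$\lambda(y\succ a)=y_{(1)}a_{(-1)}\otimes y_{(2)}\succ a_{(0)}\qquad(y\in\bA,\ a\in A).$$
So $(A,\succ,\lambda)$ is a left Hopf module over $\bA$. Let $b\in P$. By (\ref{m3}), $y\succ b\in P$ for all $y$. By (\ref{c2}), $(Id\otimes\Delta_\prec)\circ\Delta_\succ(b)=0$, so $\lambda(b)\in\bA\otimes P$. Hence $P$ is a Hopf submodule. Its coinvariants form $V$, and lemma \ref{LS} applies again. $\Box$

\section{The rigidity theorem}
\label{s3}

\subsection{Forests in a dendriform algebra}

Let $A$ be a dendriform algebra and $(p_d)_{d\in\D}$ a family of elements of $A$. Let $E$ be the dendriform subalgebra that they generate. For $n\geq 1$, let $E_n$ be the span of all products of $n$ of the $p_d$'s, formed with $\prec$ and $\succ$, and put $E_0=K$. We define an algebra morphism $\Phi:\h^\D\longrightarrow\bA$ by induction on the number of vertices:
\begin{equation}
\label{Phi}\Phi(1)=1,\qquad\Phi(F\,B_d^+(G))=\Phi(F)\,\big(\Phi(G)\succ p_d\big).
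\end{equation}

\begin{lemma}
\label{span}
For all $n$, $\Phi(\h^\D_n)=E_n$. Hence the image of $\Phi$ is $\bE$.
\end{lemma}

{\bf Proof.} Clearly $\Phi(\h_n^\D)\subseteq E_n$, with equality for $n\leq 1$. Let $n\geq 2$ and assume equality below $n$. The space $E_n$ is spanned by the elements $ab$ and $a\succ b$, where $a\in E_i$, $b\in E_j$, $i,j\geq 1$ and $i+j=n$. As $\Phi$ is multiplicative, $ab\in\Phi(\h^\D_n)$.

For $a\succ b$, the induction hypothesis lets us take $b=x(y\succ p_d)$, with $x\in E_k$, $y\in E_l$ and $k+l+1=j$. If $k=0$, we can take $x=1$, and then $a\succ b=(ay)\succ p_d$. If $k\geq 1$, we use the identity
$$a\succ(xz)=(a\succ x)z+(a\prec x)\succ z,$$
which is the sum of (\ref{a2}) and (\ref{a3}). With $z=y\succ p_d$, it gives:
$$a\succ b=(a\succ x)(y\succ p_d)+\big((a\prec x)y\big)\succ p_d.$$
In both cases, every term has the form $u(w\succ p_d)$ with $u\in E_r$, $w\in E_s$ and $r+s=n-1$. By the induction hypothesis and (\ref{Phi}), it lies in $\Phi(\h_n^\D)$. $\Box$

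\begin{lemma}
\label{sub}
If $A$ is a bidendriform bialgebra and the $p_d$'s are totally primitive, then $E$ is a connected bidendriform subbialgebra of $A$, and $\Phi$ is a morphism of bialgebras.
\end{lemma}

{\bf Proof.} By (\ref{m1})--(\ref{m4}) and induction on $n\geq 1$, both coproducts send $E_n$ into $\sum_{0<i<n}E_i\otimes E_{n-i}$. So $E$ is stable under them, and the $n$-fold coproducts vanish on $E_n$. Taking $b=p_d$ in (\ref{m1}) and (\ref{m3}) gives, for all $y\in\bA$:
$$\Delta(y\succ p_d)=(y\succ p_d)\otimes 1+y_{(1)}\otimes(y_{(2)}\succ p_d).$$
This is the same recursion as (\ref{cocycle}), so $\Delta\circ\Phi=(\Phi\otimes\Phi)\circ\Delta$ by induction on the number of vertices. The counit is preserved because nonempty forests are sent into $A$. $\Box$

\subsection{Freeness and generation}

Let $Dend(\D)$ be the free dendriform algebra on generators $(x_d)_{d\in\D}$, and let $\Psi:Dend(\D)\longrightarrow A$ be the morphism sending $x_d$ to $p_d$.

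\begin{theo}
\label{main}
\textnormal{(Foissy \cite[theorems 21 and 35]{Foissy}).} Let $(p_d)_{d\in\D}$ be a family of totally primitive elements in a bidendriform bialgebra $A$.
\begin{enumerate}
\item If the family is linearly independent, then $\Phi$ and $\Psi$ are injective.
\item If $A$ is connected and the family spans $Prim_{tot}(A)$, then $\Phi$ and $\Psi$ are surjective.
\end{enumerate}
In particular, if $A$ is connected, any basis $(p_d)_{d\in\D}$ of $Prim_{tot}(A)$ generates $A$ freely as a dendriform algebra, and $\Phi:\h^\D\longrightarrow\bA$ is an isomorphism of Hopf algebras.
\end{theo}

{\bf Proof.} 1. By lemma \ref{sub}, we may replace $A$ by $E$ and so assume that $A$ is connected. Suppose that the $\Phi(F)$, for the forests $F$ with at most $n$ vertices, are linearly independent; this holds for $n=0$. As $F$ and $G$ run over these forests and $d$ over $\D$, the tensors $\Phi(F)\otimes\Phi(G)\otimes p_d$ are linearly independent. By proposition \ref{key}, so are their images under $\theta$, which are the elements $\Phi(F\,B_d^+(G))$ of $A$. The forests $F\,B_d^+(G)$ include all nonempty forests with at most $n+1$ vertices, and $\Phi(1)=1\notin A$. This proves the assumption for $n+1$, so $\Phi$ is injective.

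Let $\Phi_0:\h^\D\longrightarrow\overline{Dend(\D)}$ be the map (\ref{Phi}) for the family $(x_d)$, and extend $\Psi$ by $\Psi(1)=1$. Then $\Phi=\Psi\circ\Phi_0$. As $\Phi$ is injective and $\Phi_0$ is surjective (lemma \ref{span}), $\Psi$ is injective.

\smallskip

2. By lemma \ref{span}, it is enough to show that $E=A$. Lemma \ref{sub} and (\ref{anti}) show that $E$ is stable under $S$ and $S'$. We prove $A^{\leq n}\subseteq E$ by induction on $n$, starting from $A^{\leq 0}=(0)$. Let $a\in A^{\leq n}$ with $n\geq 1$. By (\ref{filt}), $\Delta_\prec(a)$ and $\Delta_\succ(a)$ lie in $E\otimes E$. Put $b=\pi_1(a)$. The formula for $\pi_1$ gives $b-a\in E$, so $\Delta_\succ(b)\in E\otimes E$. The formula for $\pi_2$ then gives $\pi_2(b)-b\in E$. Since $\pi_2(b)\in Prim_{tot}(A)\subseteq E$, we conclude that $a\in E$. $\Box$

\begin{cor}
\label{bidend}
The algebra $Dend(\D)$ has at most one bidendriform bialgebra structure in which the $x_d$'s are totally primitive. For this structure, the map $\Psi$ of theorem \ref{main} preserves both coproducts. If $A$ is connected and $(p_d)_{d\in\D}$ is a basis of $Prim_{tot}(A)$, then the structure exists and $\Psi$ is an isomorphism of bidendriform bialgebras.
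\end{cor}

{\bf Proof.} Fix such a structure. By (\ref{m1})--(\ref{m4}), the elements $x$ satisfying $\Delta_\alpha(\Psi(x))=(\Psi\otimes\Psi)\circ\Delta_\alpha(x)$ for both values of $\alpha$ form a dendriform subalgebra. It contains the $x_d$'s, so it is all of $Dend(\D)$. Applied to the identity map, this also proves uniqueness. In the last case $\Psi$ is bijective, and we transport the coproducts of $A$. $\Box$

\medskip

{\bf Remarks.}
\begin{enumerate}
\item The bidendriform bialgebra $\mathcal{A}^\D$ of \cite{Foissy} is $Dend(\D)$ with this structure. It is realized there on forests in such a way that $B_d^+(y)=x_d\prec y$, whereas $\Phi_0$ realizes it with $B_d^+(y)=y\succ x_d$. The choice of a realization does not affect the statement. Existence of the structure for every set $\D$ is corollary \ref{exist} below.
\item If $A$ is $\mathbb{N}$-graded, choose the $p_d$'s homogeneous and give $d$ the degree of $p_d$. Then $\Phi$ and $\Psi$ are homogeneous, so all the isomorphisms above are graded.
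\end{enumerate}

\begin{cor}
\label{series}
Let $A=\bigoplus_{n\geq 1}A_n$ be a graded bidendriform bialgebra with finite-dimensional components, and let $R(X)=\sum_{n\geq 1}dim(A_n)X^n$. The Hilbert series of $Prim_{tot}(A)$ is $R(X)/(1+R(X))^2$.
\end{cor}

{\bf Proof.} The $n$-fold coproducts vanish on $A_n$, so $A$ is connected. Compare the Hilbert series of the source and target of the homogeneous bijection $\theta$. $\Box$

\section{Application to free quasi-symmetric functions}
\label{s4}

\subsection{The bidendriform structure}

The Hopf algebra $\malv$ has a basis $(\FF_u)$ indexed by permutations, written as words. The product $\FF_u\FF_w$ is the sum over the shuffles of $u$ with $w$, the letters of $w$ being first shifted above those of $u$. For nonempty words, the shuffles ending with a letter of $u$ make up $\FF_u\prec\FF_w$, and the others make up $\FF_u\succ\FF_w$. The coproduct $\tdelta(\FF_u)$ is the sum over the cuts of $u$ into two nonempty factors, each factor being standardized. The cuts with the largest letter in the left factor make up $\Delta_\prec(\FF_u)$, and the others make up $\Delta_\succ(\FF_u)$.

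As in \cite{Novelli}, we may let each letter carry a colour from a set $C$, which it keeps through all these operations. We denote the resulting space by $\malv^C$, and the span of the nonempty words by $\malv^C_+$. The next statement is \cite[theorem 38]{Foissy} when there is one colour; we check it directly for completeness.

\begin{prop}
\label{fq}
For any set $C$, $\malv^C_+$ is a connected bidendriform bialgebra.
\end{prop}

{\bf Proof.} Both sides of (\ref{a1}), (\ref{a2}), (\ref{a3}) enumerate the shuffles of three words ending with a letter of the first, second, third word respectively. Both sides of (\ref{c1}), (\ref{c2}), (\ref{c3}) enumerate the cuts into three nonempty factors with the largest letter in the first, second, third factor respectively.

Let $a=\FF_u$ and $b=\FF_w$. A term of $\tdelta(ab)$ consists of factorizations $u=u_1u_2$ and $w=w_1w_2$, a nonempty shuffle of $u_1$ with $w_1$, and a nonempty shuffle of $u_2$ with $w_2$. It contributes to exactly one $\Delta_\alpha(a\,\beta\,b)$. Here $\alpha$ is $\prec$ when the largest letter of $w$ is in $w_1$, and $\beta$ is $\prec$ when the second shuffle ends with a letter of $u_2$. We sort the terms according to which factors are empty:
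$$\begin{array}{c|c|c|c}
\mbox{empty factors}&\mbox{contribution}&\alpha&\beta\\
\hline
\mbox{none}&a'b'_\alpha\otimes a''\,\beta\,b''_\alpha&\mbox{either}&\mbox{either}\\
u_1&b'_\alpha\otimes a\,\beta\,b''_\alpha&\mbox{either}&\mbox{either}\\
u_2&ab'_\alpha\otimes b''_\alpha&\mbox{either}&\succ\\
w_1&a'\otimes a''\,\beta\,b&\succ&\mbox{either}\\
w_2&a'b\otimes a''&\prec&\prec\\
u_2,\ w_1&a\otimes b&\succ&\succ\\
u_1,\ w_2&b\otimes a&\prec&\prec
\end{array}$$
The four choices of $(\alpha,\beta)$ give (\ref{m1})--(\ref{m4}). Connectedness follows from the grading by length. $\Box$

\begin{cor}
\label{exist}
For every set $\D$, $Dend(\D)$ is a connected bidendriform bialgebra whose totally primitive elements are the linear combinations of the $x_d$'s.
\end{cor}

{\bf Proof.} The one-letter words of $\malv^\D_+$ are linearly independent and totally primitive. By lemma \ref{sub} and theorem \ref{main}, they generate a connected bidendriform bialgebra $E$, isomorphic to $Dend(\D)$. The map $\theta$ of $E$ is injective, and by lemma \ref{span} it already maps $\bE\otimes\bE\otimes E_1$ onto $E$. So $Prim_{tot}(E)=E_1$. $\Box$

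\subsection{Trees and primitive elements}

Proposition \ref{fq}, theorem \ref{main} and corollaries \ref{bidend} and \ref{series} give at once:

\begin{cor}
\textnormal{(\cite[theorem 39]{Foissy}).} Let $R(X)=\sum_{n\geq 1}n!X^n$, and let $\D$ be a graded set with generating series $R(X)/(1+R(X))^2$. Then $\malv\cong\h^\D$ as graded Hopf algebras, and $\malv_+\cong Dend(\D)$ as graded bidendriform bialgebras.
\end{cor}

{\bf Example.} We have $\Delta_\prec(\FF_{132})=\FF_{12}\otimes\FF_1$, so $b=\pi_1(\FF_{132})=\FF_{132}-\FF_1\FF_{12}$. Then $\Delta_\succ(b)=-2\,\FF_1\otimes\FF_{12}-\FF_1^2\otimes\FF_1$, and $\pi_2(b)=\FF_{132}-\FF_{231}$. This element spans the totally primitive elements of degree $3$.

\medskip

The last consequence is the conjecture of Duchamp, Hivert and Thibon \cite{Duchamp}. In \cite[corollary 40]{Foissy} it is deduced from the corresponding result for $\h^\D$; more general results are in \cite{FoissyFree,Yu}. It also follows from proposition \ref{key} by a standard homological argument.

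\begin{cor}
In characteristic zero, the Lie algebra $\g$ of primitive elements of $\malv$ is free.
\end{cor}

{\bf Proof.} Put $H=\malv$. We use two classical facts from \cite{Milnor}. In characteristic zero, the enveloping algebra $U$ of $\g$ embeds in $H$ as a graded Hopf subalgebra. A graded connected Hopf algebra is a free left module over any graded Hopf subalgebra (theorem 4.4 there).

By proposition \ref{key}, $H_+$ is a free left $H$-module. So $0\to H_+\to H\to K\to 0$ is a free resolution of $K$ over $U$, and $Tor_2^U(K,K)=0$. Write $\g=L/I$, where $L$ is the free Lie algebra on a graded complement of $[\g,\g]$ in $\g$. Then $I$ is a graded ideal contained in $[L,L]$. Hopf's formula $Tor_2^U(K,K)\cong(I\cap[L,L])/[L,I]$ (see \cite[chapter 7]{Weibel}) gives $I=[L,I]$. As $L$ is positively graded, $I$ has no nonzero element of minimal degree, so $I=(0)$. $\Box$

\end{document}
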